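\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Dim}{{\rm Dim}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\hq}{/\!\!/}

\begin{document}

\title[Integrality of $p$-adic dimensions]{Integrality of $p$-adic dimensions in symmetric tensor categories of moderate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof, Harman and Ostrik defined two $p$-adic integers $\Dim_\pm(X)$ for an object $X$ of a symmetric tensor category in characteristic $p$, and asked whether they lie in $\Z$ when $X$ has moderate growth. We prove that they do. More precisely, $\Dim_+(X)$ is obtained from the alternating dimension $a$ of $X$ by subtracting at most $a$ powers of $p$, and the generating series of the symmetric and exterior powers of $X$ are rational already over the Grothendieck ring. The results hold for all graded Hopf quotients of the symmetric algebra, and no fiber functor is assumed.
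\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$ of characteristic $p>0$ and an object $X$ of a symmetric tensor category $\C$ over $\kk$. By the main theorem of Etingof, Harman and Ostrik (\cite{EHO}, Theorem 2.3), there are $p$-adic integers $\Dim_\pm(X)$ such that
$$
\sum_{n\ge 0}\dim(S^nX)z^n=(1-z)^{-\Dim_+(X)},
$$
$$
\sum_{n\ge 0}\dim(\wedge^nX)z^n=(1+z)^{\Dim_-(X)}.
$$
Here $(1+z)^t=\prod_j(1+z^{p^j})^{t_j}$ if $t\in\Z_p$ has digits $t_j$. Every element of $\Z_p$ occurs, but the examples showing this have superexponential growth. Question 3.15 of \cite{EHO} asks whether $\Dim_\pm(X)\in\Z$ if $X$ has {\it moderate growth}, i.e., if ${\rm length}(X^{\otimes n})\le C^n$ for some constant $C$.

We show that the answer is ``yes'' for every $p$. In fact, let $a$ be the largest $n$ for which the antisymmetrizer of $S_n$ is nonzero on $X^{\otimes n}$. This is the alternating dimension of \cite{CEO1}, and it is finite for objects of moderate growth. Assuming only that $a<\infty$, we prove that
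\begin{equation}\label{main}
\Dim_+(X)=a-p^{n_1}-\dots-p^{n_r},\qquad 0\le r\le a,\quad n_i\ge 1,
\end{equation}
and there is a similar formula for $\Dim_-(X)$. We also prove that the series $\sum[S^nX]z^n$ and $\sum[\wedge^nX]z^n$, with coefficients in the Grothendieck ring $\Gr(\C)$, are rational. Both statements, as well as the existence theorem of \cite{EHO}, are established for any graded Hopf quotient of $SX$. In this generality every value allowed by \eqref{main} occurs.

Earlier progress on the question came from commutative algebra in tensor categories; see Coulembier, Etingof and Ostrik \cite{CEO2}, Section 10, and Coulembier, Flake, Newton and Ostrik \cite{CFNO}. The higher Verlinde categories are geometrically reductive and maximally nilpotent (\cite{CEO2,C,CFNO}), which yields integrality whenever $\C$ has a symmetric tensor functor to ${\rm Ver}_{p^\infty}$. Such a functor exists for Frobenius exact categories of moderate growth (\cite{CEO1}) and for finite categories (Coulembier and Flake \cite{CF}; see also \cite{OAI}). Its existence for all categories of moderate growth is Conjecture 1.4 of \cite{BEO}, which is open. Integrality of $\Dim_+(X)$ was also known when $SX$ has finite length (see \cite{CEN}, Section 5.2). Our proof is independent of this structure theory. To our knowledge, the precise form \eqref{main} is new even for finite categories.

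The idea is to consider the image $A_+X$ of $SX$ in the divided power algebra; for a vector space, this is the polynomial ring modulo the $p$-th powers of the variables. The relations of $A_+X$ give primitive classes in a de Rham cohomology algebra, as in the classical Cartier isomorphism (\cite{K}, Theorem 7.2). This bounds their alternating dimensions by that of $X$, so we can argue by induction.

Section 2 contains the main theorem and its proof. Section 3 discusses sharpness, two applications, and some remaining questions.

\section{Integrality of $p$-adic dimensions}

\subsection{Preliminaries on symmetrizers}

Tensor categories are understood as in \cite{EGNO}. Thus objects have finite length, $\otimes$ is exact, a tensor product of nonzero objects is nonzero, and $\dim:\Gr(\C)\to\kk$ is a ring homomorphism. We denote the symmetry by $c$. The partial trace of $c_{X,X}$ over the second factor is $1_X$. Formulas written with elements are shorthand for the corresponding identities between morphisms.

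Let $\C^{\rm dg}$ and $\C^{\rm gr}$ be the categories of bounded complexes and of bounded $\Z$-graded objects in $\C$, with the Koszul sign rule. They are symmetric tensor categories. Since $\otimes$ is exact, the K\"unneth formula holds, i.e., cohomology is a symmetric monoidal functor $\C^{\rm dg}\to\C^{\rm gr}$. We reserve the word {\it degree} for this grading, and write $\Pi X$ for $X$ placed in degree $1$.

The symmetric power $S^nX$ and the divided power $\Gamma^nX$ (denoted $\mathbb S^nX$ in \cite{EHO}) are the coinvariants and the invariants of $S_n$ in $X^{\otimes n}$. The exterior algebra $\wedge X$ is the tensor algebra modulo the ideal generated by $\Gamma^2X$. Let $A_+^nX$ and $A_-^nX$ be the images of
$$
s_n=\sum_{\sigma\in S_n}\sigma\qquad\text{and}\qquad\sum_{\sigma\in S_n}{\rm sgn}(\sigma)\sigma
$$
on $X^{\otimes n}$, and put
$$
a_\pm(X)=\sup\{n: A_\pm^nX\ne 0\}.
$$
So $a_-(X)$ is the alternating dimension. We have $A^n_\pm X\ne0$ exactly when $n\le a_\pm(X)$, and $a_\pm(X)=0$ only for $X=0$. Also $(A^n_\pm X)^*\cong A^n_\pm X^*$, and $A^n_\pm\Pi X$ is $A^n_\mp X$ placed in degree $n$.

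The object $A_+X=\oplus_nA^n_+X$ is the image of the algebra map $SX\to\Gamma X$, where $\Gamma X$ has the shuffle product. Both $S$ and $\Gamma$ take direct sums to tensor products, so
\begin{equation}\label{exp}
A_+(X\oplus Y)=A_+X\otimes A_+Y.
\end{equation}
Hence $a_+$ is additive on direct sums, and so is $a_-=a_+\circ\Pi$.

\begin{lemma}\label{compare}
One has $a_\pm(X)\le(p-1)a_\mp(X)$.
\end{lemma}

\begin{proof}
Let $V=\kk^{p-1}$. A permutation $\sigma\in S_n$ with $j$ cycles has trace $(-1)^j=(-1)^n{\rm sgn}(\sigma)$ on $V^{\otimes n}$. So, up to sign, the partial trace over $V^{\otimes n}$ takes the antisymmetrizer on $(X\otimes V)^{\otimes n}$ to the symmetrizer on $X^{\otimes n}$, and the symmetrizer to the antisymmetrizer. Thus $a_\pm(X)\le a_\mp(X\otimes V)=(p-1)a_\mp(X)$.
\end{proof}

The next lemma is known (\cite{CEO1}, Section 4); we include a proof for completeness.

\begin{lemma}\label{growth}
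If $X$ has moderate growth, then $a_\pm(X)<\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{compare} it suffices to treat $a_+$. Suppose $A^n_+X\neq0$ for all $n$. Given $n$, let $J$ be the injective hull, among ind-objects, of a composition factor of $A_+^nX$. The $S_n$-module $M={\rm Hom}(X^{\otimes n},J)^*$ has dimension at most ${\rm length}(X^{\otimes n})$, and $s_nM\ne0$. The projective cover $P\subset\kk S_n$ of the trivial module has socle $\kk s_n$, so $P$ embeds in $M$.

Now take $n=r(p^k-1)$. The Specht module of the rectangle with $r$ rows of length $p^k-1$ has a trivial submodule (\cite{J}, Theorem 24.4). By Brauer reciprocity, its dimension is at most $\dim_\kk P\le{\rm length}(X^{\otimes n})$. By the hook formula, the $n$-th root of its dimension tends to $r$ as $k\to\infty$. As $r$ is arbitrary, $X$ does not have moderate growth.
\end{proof}

\subsection{Preliminaries on Hopf algebras}

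By a {\it Hopf algebra} we always mean a commutative and cocommutative graded Hopf algebra $H=\oplus_{n\ge0}H_n$ with $H_n\in\C$ and $H_0=\one$. We call $n$ the {\it weight}; it introduces no signs. Subalgebras and ideals are graded, and $H^*$ is the graded dual. We write $H^+=\oplus_{n>0}H_n$, denote the product by $\mu$ and the components of the coproduct by $\Delta_{i,j}:H_{i+j}\to H_i\otimes H_j$, and set $\overline\Delta=\sum_{i,j>0}\Delta_{i,j}$. A subobject of $H^+$ is {\it primitive} if $\overline\Delta$ vanishes on it. If $H_N\ne0$ and $H_n=0$ for $n>N$, we say that $H$ is {\it finite of top weight $N$}. For a graded object $W=\oplus_{n\ge 0} W_n$ put
$$
[W](z)=\sum_n[W_n]z^n\in\Gr(\C)[[z]],\qquad h_W(z)=\sum_n\dim(W_n)z^n.
$$

The algebra $SX$ is a Hopf algebra with $X$ primitive. So is $\Gamma X=(SX^*)^*$, where $\Delta_{i,j}$ is the inclusion $\Gamma^{i+j}X\subset\Gamma^iX\otimes\Gamma^jX$. In both, and hence in their Hopf subalgebras and quotients,
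\begin{equation}\label{binom}
\mu\circ\Delta_{i,j}=\binom{i+j}{j}.
\end{equation}

We say that a Hopf algebra $G$ is {\it generated by $X$} if $G_1=X$ and $G_1$ generates $G$ as an algebra. Then $G^*$ is a Hopf subalgebra of $\Gamma X^*$ containing $X^*$, and therefore containing $A_+X^*$. So we have surjections of Hopf algebras
$$
SX\to G\to A_+X.
$$
For $p=2$ an example is $G=\wedge X$. Indeed, in this case $\wedge X$ is the quotient of $SX$ by the ideal generated by the image of $\Gamma^2X\to S^2X$, and this image is primitive since $1+c$ kills $\Gamma^2X$.

For a Hopf subalgebra $K\subset H$, let $H\hq K$ be the Hopf algebra $H/K^+H$. The following lemma adapts the freeness argument of Milnor and Moore (\cite{MM}, Section 4).

\begin{lemma}\label{mm}
(i) $[H](z)=[K](z)\,[H\hq K](z)$. In particular, if $H$ and $K$ are finite of the same top weight, then $K=H$.

(ii) The natural map $K^+/(K^+)^2\to K^+H/K^+H^+$ is an isomorphism.
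\end{lemma}

\begin{proof}
Let $\pi:H\to\overline H=H\hq K$ be the projection and $\rho=(1\otimes\pi)\Delta$. Then $\rho$ is an algebra map, $\rho(x)=x\otimes1$ on $K$, and $\rho(x)\equiv1\otimes\pi(x)$ modulo $H^+\otimes\overline H$ on $H$.

Let $J$ be an ideal of $K$, and filter $JH$ by $F^n=J_{\ge n}H$. Multiplication induces epimorphisms $\mu_n:J_n\otimes\overline H\to F^n/F^{n+1}$. The component of $\rho$ in $H_n\otimes\overline H$ vanishes on $F^{n+1}$, and its composition with $\mu_n$ is the inclusion $J_n\otimes\overline H\subset H_n\otimes\overline H$. So $\mu_n$ is an isomorphism, and
$$
[JH](z)=[J](z)\,[\overline H](z).
$$
For $J=K$ this is the formula in (i). If $H$ and $K$ have the same top weight, it forces $\overline H=\one$, so $K=H$.

Taking $J=K^+$ and $J=(K^+)^2$, we see that the source and target of the epimorphism of $H$-modules
$$
\big(K^+/(K^+)^2\big)\otimes\overline H\to K^+H/(K^+)^2H
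$$
have the same length in each weight. So it is an isomorphism. Dividing both sides by the action of $H^+$ gives (ii).
\end{proof}

\subsection{The main theorem}

For an object $Z$ with $a_-(Z)<\infty$, define the polynomial
$$
\la_Z(z)=\sum_i(-1)^i[A^i_-Z]z^i\in\Gr(\C)[z].
$$

\begin{theorem}\label{thm}
Let $X\in\C$, and let $G$ be a Hopf algebra generated by $X$.

(i) There is a unique $d(G)\in\Z_p$ with $h_G(z)=(1-z)^{-d(G)}$. If $G$ is finite of top weight $N$, then $d(G)=-N$.

(ii) Suppose that $a=a_-(X)$ is finite, e.g., that $X$ has moderate growth. Then $d(G)$ is an integer of the form
$$
d(G)=a-p^{n_1}-\dots-p^{n_r},\qquad0\le r\le a,\quad n_i\ge1.
$$

(iii) Under the same assumption, there are $f\in\Gr(\C)[z]$, objects $Z_1,\dots,Z_s$ with $\sum_j a_-(Z_j)\le a$, and integers $k_j\ge0$ such that
$$
[G](z)=\frac{f(z)}{\prod_{j=1}^s\la_{Z_j}(z^{p^{k_j}})}.
$$
\end{theorem}

\begin{corollary}\label{cor}
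Let $X$ have moderate growth or, more generally, let $a_-(X)<\infty$. Then $\Dim_\pm(X)\in\Z$, and
\begin{align*}
\Dim_+(X)&=a_-(X)-p^{n_1}-\dots-p^{n_r},&&0\le r\le a_-(X),\\
\Dim_-(X)&=-a_+(X)+p^{m_1}+\dots+p^{m_s},&&0\le s\le a_+(X),
\end{align*}
with $n_i,m_j\ge1$. Each of the series $\sum[S^nX]z^n$ and $\sum[\wedge^nX]z^n$ has the form $f/g$, where $f,g\in\Gr(\C)[z]$ and $g(0)=1$.
\end{corollary}

\begin{proof}
For symmetric powers, take $G=SX$. For exterior powers with $p=2$, take $G=\wedge X$ and note that $a_+=a_-$. For $p>2$, take $G=S\Pi X$ in $\C^{\rm gr}$. Here $G_n$ is $\wedge^nX$ placed in degree $n$, so $\dim G_n=(-1)^n\dim\wedge^nX$, and $a_-(\Pi X)=a_+(X)$ is finite by Lemma \ref{compare}. In both cases $\Dim_-(X)=-d(G)$. For the last assertion with $p>2$, apply the ring homomorphism $\Gr(\C^{\rm gr})\to\Gr(\C)$ which forgets the degree.
\end{proof}

\subsection{Proof of Theorem \ref{thm}(i)}

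For symmetric and exterior algebras, the first assertion is the theorem of \cite{EHO}. The second reflects the invertibility of the top component, which is known for symmetric, exterior and alternating powers (\cite{CEO2}, Lemma 7.4.5; \cite{CEN}, Proposition 2.3.2; \cite{CFNO}). We obtain both in general from an action of $GL_2$.

The group $GL_2(\kk)$ acts on $S(X\otimes\kk^2)=SX\otimes SX$ by algebra automorphisms. The restriction of a matrix $g$ to the $l$-th tensor factor is $\sum_{i,j}g_{1l}^ig_{2l}^j\Delta_{i,j}$. Since the kernel of $SX\to G$ is a graded Hopf ideal, the action descends to $G\otimes G$ and is given by the same formulas.

Put $d_i=\dim G_i$. For distinct $u,v\in\kk^\times$, the matrix
$$
g=\begin{pmatrix}u+v&-uv\\1&0\end{pmatrix}
$$
is conjugate to ${\rm diag}(u,v)$, so its trace on $(G\otimes G)_n$ is $\sum_{i+j=n}d_id_ju^iv^j$. On the other hand, the diagonal block of $g$ on $G_i\otimes G_j$ is zero for $i<j$, and for $i\ge j$ it is
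$$
(u+v)^{i-j}(-uv)^j\,(\mu\otimes1)\circ(1\otimes c_{G_j,G_j})\circ(\Delta_{i-j,j}\otimes1).
$$
Taking the partial trace over the last factor and using \eqref{binom}, we obtain
$$
\sum_{i+j=n}d_id_ju^iv^j=\sum_{i+j=n,\ i\ge j}\binom ijd_i(u+v)^{i-j}(-uv)^j.
$$
As $\kk$ is infinite, this is an identity of polynomials. Summing over $n$, we find that $h=h_G$ satisfies
\begin{equation}\label{fe}
h(u)h(v)=h(u+v-uv).
\end{equation}

The solutions of \eqref{fe} in $1+z\kk[[z]]$ are the series $(1-z)^t$, $t\in\Z_p$, by the following standard argument. Iterating \eqref{fe} gives $h(z)^p=h(z^p)$, so the coefficients of $h$ lie in $\mathbb F_p$. If $h=1+bz^q+\cdots$ with $0<b<p$, then \eqref{fe} gives $(u+v)^q=u^q+v^q$, so $q$ is a power of $p$. Then $(1-z)^{bq}h$ is a solution congruent to $1$ modulo $z^{q+1}$. Continuing in this way, we get $h=(1-z)^t$, and $t$ is clearly unique.

Now let $G$ be finite of top weight $N$. By the formulas for the action, the unipotent triangular matrices act trivially on $(G\otimes G)_{2N}=G_N\otimes G_N$. Hence so does $SL_2(\kk)$. So the transposition matrix, which acts by $c$, acts on this object in the same way as ${\rm diag}(-1,1)$. Thus $c_{G_N,G_N}=(-1)^N$, and taking the partial trace gives $d_N=(-1)^N$. Therefore $(1-z)^t$ is a polynomial of degree exactly $N$. Its coefficient of $z^{t_0+t_1p+\dots+t_kp^k}$ is $\pm1$ for every $k$, so $t$ is a nonnegative integer, and then $t=N$. \qed

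\medskip

In particular, let $a_-(X)<\infty$. Comparing the coefficients of $z$ for $A_+X$ and $A_+\Pi X$, we get $\dim X=-a_+(X)=a_-(X)$ in $\kk$. Hence
\begin{equation}\label{div}
p\text{ divides }a_+(X)+a_-(X).
\end{equation}

\subsection{Relations and de Rham cohomology}

Let $G$ be a Hopf algebra generated by $X$. Put
$$
I={\rm Ker}(G\to A_+X),\qquad R=I/G^+I=\oplus_nR_n.
$$
So $R$ is the object of minimal relations of $A_+X$ over $G$. Dually, put $Y=X^*$, $H=G^*$ and $U=A_+Y$. Then $U=I^\perp\subset H\subset\Gamma Y$.

\begin{lemma}\label{factor}
There are Hopf algebras $G^{(n)}$, generated by the objects $R_n$, such that
$$
[G](z)=[A_+X](z)\prod_n[G^{(n)}](z^n).
$$
\end{lemma}

\begin{proof}
Let $B=(H\hq U)^*$. This is a Hopf subalgebra of $G$ with $B^+\subset I$. Apply Lemma \ref{mm}(i) to $U\subset H$ and dualize, and apply it also to $B\subset G$. We get
$$
[A_+X](z)\,[B](z)=[G](z)=[G\hq B](z)\,[B](z).
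$$
Since $[B](z)$ is invertible, the surjection $G\hq B\to A_+X$ is an isomorphism, i.e., $I=B^+G$. By Lemma \ref{mm}(ii), $R\cong B^+/(B^+)^2$.

If $B=\one$ we are done. Otherwise, let $n>0$ be minimal with $B_n\ne0$. Then $B_n\cong R_n$ is primitive, so it generates a Hopf subalgebra $K\subset B$. Let $G^{(n)}$ be $K$ with all weights divided by $n$. Then $B'=B\hq K$ satisfies
$$
[B](z)=[G^{(n)}](z^n)\,[B'](z),\qquad B'^+/(B'^+)^2\cong\oplus_{m>n}R_m.
$$
Repeat this with $B'$, and so on, setting $G^{(m)}=\one$ when $R_m=0$. The lowest positive weight increases at each step, which gives the formula.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{key}
Suppose that $a=a_-(X)<\infty$.

(i) $R_n=0$ unless $n=p^k$ with $k\ge1$, and
$$
\sum_na_-(R_n)\le a_-(X),\qquad\sum_n(n-1)\,a_-(R_n)\le a_+(X).
$$

(ii) If $a_-(R_n)=a>0$ for some $n$, then $R=R_p$ and
$$
[A_+X](z)\,\la_X(z)=\la_{R_p}(z^p).
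$$
\end{lemma}

\begin{proof}
(i) For $n\ge1$ let $T_n\subset H_n$ be the annihilator of $(G^+I)_n$, and let $P_n=T_n/U_n$. Then $P_n=R_n^*$. By definition, $T_n$ is the preimage of $H\otimes U$ under $\overline\Delta$. By cocommutativity,
\begin{equation}\label{T}
\overline\Delta(T_n)\subset(H\otimes U)\cap(U\otimes H)=U\otimes U.
\end{equation}
If $n$ is not a power of $p$, then $\binom nj\ne0$ in $\kk$ for some $0<j<n$, so \eqref{binom} and \eqref{T} give $T_n=U_n$. Also $T_1=U_1=Y$. This proves the first assertion.

Let $W\in\C^{\rm dg}$ be the complex $Y\xrightarrow{1}Y$ in degrees $0$ and $1$. Consider the Hopf algebras
$$
\Omega=A_+W\subset\Gamma W
$$
in $\C^{\rm dg}$, and denote their differential by $\partial$. After forgetting $\partial$ we have $W=Y\oplus\Pi Y$, so $\Gamma W=\Gamma Y\otimes\Gamma\Pi Y$ and $\Omega=U\otimes A_+\Pi Y$. Thus the part of $\Omega$ of weight $n$ and degree $i$ is
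\begin{equation}\label{omega}
\Omega_n^i=A_+^{n-i}Y\otimes A_-^iY.
\end{equation}
These identifications are induced by the projections of $W^{\otimes n}$ onto its summands $Y^{\otimes n-i}\otimes(\Pi Y)^{\otimes i}$. Hence, for $n\geq 1$, the differential of $\Gamma^nW$ in degree $0$ is the inclusion
\begin{equation}\label{d}
\partial=\Delta_{n-1,1}:\Gamma^nY\hookrightarrow\Gamma^{n-1}Y\otimes Y.
\end{equation}
Let $E=\oplus E_n^i$ be the cohomology of $\Omega$. By the K\"unneth formula, it is a Hopf algebra in $\C^{\rm gr}$.

{\bf Claim 1.} The map $\partial$ induces an embedding of $\Pi P_n$ into $E_n$ as a primitive subobject.

Indeed, by \eqref{T} and \eqref{d}, $\partial T_n\subset U_{n-1}\otimes Y=\Omega^1_n$. Since $\partial^2=0$ in $\Gamma W$, this subobject consists of cocycles. The coboundaries in $\Omega^1_n$ are $\partial U_n$. As \eqref{d} is injective, $T_n/U_n$ embeds in $E^1_n$. Finally, $\overline\Delta$ is a morphism of complexes, so by \eqref{T}
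$$
\overline\Delta(\partial T_n)=\partial(\overline\Delta T_n)\subset\partial(U\otimes U)\subset\partial(\Omega\otimes\Omega).
$$
Thus $\overline\Delta(\partial T_n)$ maps to zero in the cohomology $E\otimes E$ of $\Omega\otimes\Omega$, as claimed.

{\bf Claim 2.} Let $0\le r_n\le a_-(P_n)$ be integers, almost all zero. Then $E^r_w\ne0$ for $r=\sum r_n$ and $w=\sum nr_n$.

To see this, we may assume $r>0$. Let $P\subset E$ be the direct sum of those $\Pi P_n$ for which $r_n>0$. Since $P$ is primitive and $\Delta$ is an algebra map, the composition
$$
P^{\otimes r}\to E\to E^{\otimes r}\to(E^+)^{\otimes r}
$$
of the product, the iterated coproduct and the projection is the symmetrizer $s_r$, followed by the inclusion $P^{\otimes r}\subset(E^+)^{\otimes r}$. All these maps preserve total weight and degree. So $A_+^rP$ is a bigraded subquotient of $E$. By \eqref{exp}, it contains the nonzero object $\otimes_nA_+^{r_n}\Pi P_n$, which has weight $w$ and degree $r$. This proves Claim 2.

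By \eqref{omega}, $E^r_w\ne0$ implies $r\le a_-(Y)$ and $w-r\le a_+(Y)$. Since $a_\pm$ are invariant under duality, both inequalities follow.

(ii) By the first inequality, $R=R_n$. By the second one and Lemma \ref{compare}, $(n-1)a\le a_+(X)\le(p-1)a$. So $n=p$.

Let $E'\subset E$ be the Hopf subalgebra generated by $\Pi P_p$. It surjects onto $A_+\Pi P_p$, where $\Pi P_p$ is given weight $p$. The top weight of $A_+\Pi P_p$ is then $pa$, while by \eqref{omega} that of $E$ is at most $a_+(X)+a\le pa$. So all three algebras have top weight $pa$. Apply Lemma \ref{mm}(i) in $\C^{\rm gr}$ to $E'\subset E$ and to $(A_+\Pi P_p)^*\subset E'^*$. We get $E=E'\cong A_+\Pi P_p$.

The Euler characteristics of $\Omega$ and $E$ in $\Gr(\C)$ agree in each weight. This says that $[A_+Y](z)\la_Y(z)=\la_{P_p}(z^p)$, and dualizing gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm}(ii),(iii)}\label{end}

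(ii) Let $\Sigma_a\subset\Z$ be the set of sums of at most $a$ numbers of the form $p^k$, $k\ge1$ (the empty sum is $0$). Put $e(G)=a_-(G_1)-d(G)\in\Z_p$. We must show that $e(G)\in\Sigma_a$.

Write $b=a_+(X)$ and $a_n=a_-(R_n)$. By Lemma \ref{key}(i), the product in Lemma \ref{factor} is finite and runs over positive powers $n$ of $p$, for which $1-z^n=(1-z)^n$ in $\kk[z]$. Taking dimensions and using part (i) of the theorem, we get $d(G)=-b+\sum_nn\,d(G^{(n)})$. Equivalently,
\begin{equation}\label{rec}
e(G)=m+\sum_nn\,e(G^{(n)}),\qquad m=a+b-\sum_nna_n.
\end{equation}
By Lemma \ref{key}(i),
\begin{equation}\label{m}
m=\Big(a-\sum_na_n\Big)+\Big(b-\sum_n(n-1)a_n\Big)\ge0.
\end{equation}
By \eqref{div}, $m$ is divisible by $p$. By Lemma \ref{compare}, $m\le p(a-\sum_na_n)$. So $m$ is a sum of at most $a-\sum_na_n$ copies of $p$.

We now show by induction on $N$, for all $G$ and $a$ at once, that
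$$
e(G)\in\Sigma_a+p^N\Z_p.
$$
This is clear for $N=0$. If it holds for $N$, then $n\,e(G^{(n)})\in\Sigma_{a_n}+p^{N+1}\Z_p$ for each $n$ occurring in \eqref{rec}. Since $m\in\Sigma_{a-\sum a_n}$, it holds for $N+1$.

Thus $e(G)$ lies in the closure of $\Sigma_a$ in $\Z_p$. But $\Sigma_a$ is the image of the compact set $\{0,p,p^2,\dots\}^a\subset\Z_p^a$ under addition, so it is closed. This proves (ii).

(iii) We use induction on $a$. If $a=0$ then $G=\one$, so let $a>0$. Call $G$ {\it extremal} if $a_n=a$ for some $n$. If $G$ is not extremal, then the induction assumption applies to every $G^{(n)}$, and (iii) follows from Lemma \ref{factor} and the inequality $\sum a_n\le a$.

If $G$ is extremal, put $G'=G^{(p)}$ and $X'=R_p$. By Lemmas \ref{factor} and \ref{key}(ii), we have $a_-(X')=a$ and
$$
[G](z)=[A_+X](z)\,[G'](z^p),\qquad\la_X(z)\,[G](z)=\la_{X'}(z^p)\,[G'](z^p).
$$
Form the sequence $G,G',G'',\dots$ for as long as its terms are extremal. If it reaches a term which is not extremal, then (iii) holds for that term, and hence for $G$ by the first equality. Otherwise the second equality shows that $\la_X(z)[G](z)$ is a series in $z^{p^k}$ for every $k$. It is therefore equal to $1$, so $[G](z)=1/\la_X(z)$. The theorem is proved. \qed

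\begin{example}
Relations of weight greater than $p$ do occur. Let $p=2$ and let $D$ be the object of \cite{EHO}, Example 3.3. It has a basis $x,y$, with $c(x\otimes x)=x\otimes x+y\otimes y$ and $c$ the usual flip on the other basis tensors, and $SD=\kk[x,y]/(y^2)$. We have
$$
\overline\Delta(x^2)=y\otimes y,\qquad\overline\Delta(xy)=x\otimes y+y\otimes x,\qquad\overline\Delta(x^4)=0,
$$
and $A_+D=\kk[x,y]/(x^4,y^2)$. So $a_\pm(D)=4$, $R=R_4=\one$, and $G^{(4)}=S\one$ for $G=SD$. The recursion gives $\Dim_+(D)=-4+4=0$, in agreement with \cite{EHO}.
\end{example}

\section{Consequences and questions}

\subsection{Sharpness}

Every value in Theorem \ref{thm}(ii) is attained in vector spaces, by
$$
G=\kk[x_1,\dots,x_a]/(x_1^{p^{n_1}},\dots,x_r^{p^{n_r}}).
$$
Thus (ii) says that, as far as dimensions are concerned, Hopf algebras generated by $X$ obey Borel's classical structure theorem (see \cite{MM}, Section 7), with $a_-(X)$ as the number of variables.

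The assumption $a<\infty$ cannot be dropped, by \cite{EHO}, Proposition 3.1. Nor can the exponents $n_i$ be bounded in terms of $a$, even for $G=SX$. Indeed, for $n\ge2$ the generating object $V$ of ${\rm Ver}_{p^n}$ has $a_-(V)=2$, and $SV$ has top weight $p^n-2$ (\cite{BE}, Section 6). So $\Dim_+(V)=2-p^n$.

The largest possible value of $\Dim_+$ is characterized as follows.

\begin{proposition}
If $a_-(X)<\infty$, then $\Dim_+(X)\le a_-(X)$, with equality if and only if $[SX](z)\la_X(z)=1$.
\end{proposition}

\begin{proof}
The inequality is part of Corollary \ref{cor}. If $[SX](z)\la_X(z)=1$, equality follows by taking dimensions, since $\la_X(z)$ then becomes $h_{A_+\Pi X}(z)=(1-z)^{a_-(X)}$.

Conversely, in the notation of Subsection \ref{end}, let $e(G)=0$ and $a>0$. All terms of \eqref{rec} are nonnegative integers, so they vanish. By \eqref{m}, $\sum a_n=a$ and $\sum(n-1)a_n=b\le(p-1)a$, whence $a_p=a$. So $G$ is extremal and $e(G')=0$. The sequence $G,G',\dots$ is therefore infinite, and $[G](z)\la_X(z)=1$.
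\end{proof}

\subsection{Brauer characters}

Let a finite group act on $X$. In \cite{EHO}, Subsection 3.5, its Brauer character is defined as
$$
\chi_X(g)=\sum_\zeta\Dim_+(X(g,\zeta))\,\hat\zeta,
$$
where $X(g,\zeta)\subset X$ is the generalized eigenobject of $g$ with eigenvalue $\zeta$, and $\hat\zeta$ is the Teichm\"uller lift of $\zeta$. A priori this is only an element of an unramified extension of $\mathbb Q_p$. Subobjects inherit moderate growth, so Corollary \ref{cor} gives the following.

\begin{corollary}
If $X$ has moderate growth, then the values of $\chi_X$ are cyclotomic integers.
\end{corollary}

\subsection{Hopf ideals}

\begin{proposition}\label{noeth}
If $a_-(X)<\infty$, then every graded Hopf ideal $I\subset SX$ is generated by a subobject of finite length.
\end{proposition}

\begin{proof}
Put $G=SX$, $R=I/G^+I$, $Y=X^*$ and $U=I^\perp\subset\Gamma Y$. With $W$ as in the proof of Lemma \ref{key}, let $\Omega=U\otimes A_+\Pi Y\subset\Gamma W$. This is the Hopf subalgebra generated by $U$ and $\Pi Y$, and it is stable under the derivation $\partial$ by \eqref{d}. Formula \eqref{T} and Claims 1 and 2 hold for this $\Omega$, with the same proofs. Since $\Omega$ vanishes in degrees greater than $a_-(X)$, we get $\sum_na_-(R_n)\le a_-(X)$. So there is $N$ with $R_n=0$ for $n>N$, and $I$ is generated by $I_{\le N}$.
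\end{proof}

\subsection{Questions}

Let $X$ have moderate growth. Our arguments rely on the coproduct, and do not apply to arbitrary ideals or modules.

\begin{question}
Does Proposition \ref{noeth} hold for all ideals of $SX$? Is $[M](z)$ rational for every finitely generated graded $SX$-module $M$?
\end{question}

\begin{question}
If $\Dim_+(X)=a_-(X)$, does $X$ generate a Tannakian subcategory of $\C$?
\end{question}

\end{document}
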